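\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}

\newlist{items}{enumerate}{1}
\setlist[items]{label=\textbf{\thesubsection.\arabic*.},ref=\thesubsection.\arabic*,leftmargin=*}
\newlist{steps}{enumerate}{1}
\setlist[steps]{label=$\arabic*^\circ$,leftmargin=*}
\newlist{parts}{enumerate}{1}
\setlist[parts]{label=(\alph*),leftmargin=*}
\newenvironment{pf}{\par\noindent\textit{Proof.}\begin{steps}}{\qed\end{steps}}

\newcommand{\hd}[1]{\textbf{#1.}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\hull}{\operatorname{Hull}}
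\newcommand{\dom}{\operatorname{dom}}
\newcommand{\trcl}{\operatorname{trcl}}

\title{A Short Proof of Semi-properness for\\ the Iteration with Virtual Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Virtual models serve as side conditions in an iteration of semi-proper forcing with finite conditions.
This iteration was introduced by Veli\v ckovi\'c \cite{Vel}, following Neeman's work on proper forcing \cite{Nee}; a related construction is due to Gitik and Magidor \cite{GM}.
Kasum and Veli\v ckovi\'c \cite{KV} gave a detailed account, in which a Transfer Theorem is used to show that the iteration up to an inaccessible $\kappa$ is semi-proper and $\kappa$-c.c.
We give a simpler proof of these theorems, for the same posets.
The main observation is that the family of models which their limit argument lifts to a higher level is empty.
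As a result, successor and limit stages can be treated together, and a single amalgamation lemma suffices.
The first section prepares the models and the second one proves the theorems.
Only textbook facts about forcing are assumed.
\end{abstract}
\tableofcontents
\newpage

\section{Virtual Models}

\subsection{Hulls and Reductions}
\begin{items}
\item\hd{Summary} The notions and facts of this subsection come from \cite[\S1]{Vel} and \cite[\S1]{KV}.
We include the few that we need, with proofs.

\item\hd{Declaration} Throughout, $\kappa$ is inaccessible and $U\subseteq V_\kappa$.
Put $\V_\alpha:=(V_\alpha,\in,U\cap V_\alpha)$, $\V:=\V_\kappa$, and
$$\E:=\{\alpha<\kappa : \V_\alpha\prec\V\},\qquad \E^*:=\E\cup\{\alpha+1 : \alpha\in\E\}.$$
For $\xi<\kappa$, the least element of the club $\E$ strictly above $\xi$ is denoted by $\xi'$.

\item\hd{Definition} A structure $M=(M,\in,U^M)$ is a \textit{virtual model} if it is elementary in a transitive structure $A$ satisfying $\mathsf{ZFC}$ in the expanded language.
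The substructure of $A$ with universe $\trcl(M)=\bigcup_{\xi\in M}V_\xi^A$ depends only on $M$ and is denoted by $\widehat M$.
For any set $Z$, put
$$\hull(M,Z):=\{f(z) : f\in M\text{ is a function},\ z\in Z^{<\omega}\cap\dom(f)\}.$$

\item\hd{Remark} For each formula and each $d\in M$, there is in $M$ a Skolem function for that formula on $d$.
By the Tarski--Vaught test, it follows that $M\prec\widehat M\prec A$ and that $\hull(M,Z)$ is the least elementary submodel of $\widehat M$ which includes $M\cup(Z\cap\widehat M)$.

\item\hd{Definition} From now on, a \textit{model} is a countable virtual model belonging to $V$.
When a model is said to be an element of a set, we mean the structure, with its predicate.
Let $M$ be a model and let $\eta\in\E$.
\begin{parts}
\item $M\dn\eta$ is the image of $M$ under the transitive collapse of $\hull(M,V_\eta)$.
\item $M$ is \textit{$\eta$-correct} if $\V_\eta\prec\widehat M$.
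We then write $\delta_M:=M\cap\omega_1^V$.
\item $M\in\Cc_\eta$ if $M$ is $\eta$-correct and $\hull(M,V_\eta)=\widehat M$.
In this case $\eta=|\widehat M|$ is the \textit{level} $\ell(M)$ of $M$, and $M\dn\xi=M$ for $\xi\geq\eta$.
\end{parts}
The sets $\Cc_{\leq\gamma}$ and $\Cc_{>\gamma}$ consist of the models of the indicated levels.

\item\label{standard}\hd{Example} If $M\prec\V$ is countable and $\sigma:=\sup(M\cap\kappa)$, then $\widehat M=\V_\sigma$, $\sigma\in\E$, and $M\in\Cc_\sigma$.

\item\label{reductions}\hd{Lemma} Let $M$ be a model, let $\eta\in\E$, let $K:=M\dn\eta$, and let $j:\widehat K\to\widehat M$ invert the collapse.
\begin{parts}
\item $M$ is $\eta$-correct if and only if $K$ is, and then $K\in\Cc_\eta$.
\item $K\dn\xi=M\dn\xi$ for all $\xi\leq\eta$ in $\E$.
\item If $M$ is $\eta$-correct, then every model $N\in\widehat M$ is countable in $\widehat M$.
\item If $M$ is $\eta$-correct and $N\in\widehat K$ is a model, then $j(N)\dn\eta=N\dn\eta$.
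\end{parts}
\begin{pf}
\item\label{three} The map $j$ is elementary, it maps $K$ onto $M$, and it is the identity on $\widehat K\cap V_\eta=\widehat M\cap V_\eta$.
Hence $j(f(z))=j(f)(z)$ for $f\in K$ and $z\in V_\eta\cap\dom(f)$.
So $j$ maps $\hull(K,V_\xi)$ onto $\hull(M,V_\xi)$ for all $\xi\leq\eta$ in $\E$.
Parts (a) and (b) follow.
\item For (c), the transitive collapse of $N$ is computed correctly in $\widehat M$, and it has an enumeration in $H_{\omega_1}\subseteq V_\eta\subseteq\widehat M$.
\item For (d), part (c) applied to $K$ gives $j(N)=j[N]$.
Thus $j\rest\widehat N:\widehat N\to\widehat{j(N)}$ has the three properties listed in \ref{three}, and it maps $\hull(N,V_\eta)$ onto $\hull(j(N),V_\eta)$.
\end{pf}

\item\label{next}\hd{Lemma} Let $M$ be $\eta$-correct and let $M\subseteq X\prec\widehat M$.
If $\xi\in X$ and $\xi'<\eta$, then $\xi'\in X$.
\begin{pf}
\item The ordinals of $X$ are cofinal in those of $\widehat M$, so there is a least $\zeta\geq\xi'$ in $X$.
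Let $B$ be the substructure of $\widehat M$ on $V_\zeta^{\widehat M}$.
\item Since $X\cap B\subseteq V_{\xi'}\subseteq B$ and $\V_{\xi'}\prec\widehat M$, each instance of the Tarski--Vaught test for $B$ holds in $X$, and hence in $\widehat M$.
So $B\prec\widehat M$.
\item If $\zeta>\xi'$, then $\xi'$ is the least $\rho>\xi$ such that $B\cap V_\rho\prec B$.
This puts $\xi'$ in $X$, contrary to the choice of $\zeta$.
\end{pf}
\end{items}

\subsection{Closing a Model under a Generic}
\label{closures}
\begin{items}
\item\hd{Summary} A model acquires new elements along a semi-proper iteration.
We describe the result as a closure, which makes its behavior under reductions easy to see.

\item\hd{Declaration} In this subsection, $M$ is an $\eta$-correct model and $(\P_\xi : \xi\in\E^*\cap\eta)$ is a sequence of posets, each a complete suborder of the later ones.
We assume that the sequence up to and including $\P_\xi$ is definable over $\V$ from $\xi$.
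That part then belongs to $V_{\xi'}$, and to every $X\prec\widehat M$ with $\xi\in X$.
We let $\alpha\in\E^*\cap\eta$, we let $G_\alpha\subseteq\P_\alpha$ be generic over $V$, and we write $G_\xi:=G_\alpha\cap\P_\xi$ for $\xi\leq\alpha$.

\item\hd{Definition} A submodel $X\prec\widehat M$ is \textit{$G_\alpha$-closed} if $A\cap G_\alpha\subseteq X$ whenever $\xi\in X\cap\E^*$, $\xi\leq\alpha$, and $A\in X$ is a maximal antichain of $\P_\xi$.
The least $G_\alpha$-closed $X\supseteq M$ is denoted by $M_\alpha$.
It is obtained by taking hulls $\omega$ times, so it is countable in $V[G_\alpha]$.
We put $M_{<\gamma}:=M\cup\bigcup_{\xi\in\E^*\cap\gamma}M_\xi$.

\item\hd{Remark} Recall that if $\P_\xi\in X\prec\widehat M$, then $X[G_\xi]\prec\widehat M[G_\xi]$.
Moreover, $X[G_\xi]\cap\widehat M$ is the hull of $X$ and the conditions which $G_\xi$ selects from the maximal antichains in $X$.
Consequently,
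\begin{equation}\label{rec}
M_\alpha=\begin{cases}
M_{<\alpha} & \text{if }\alpha\notin M_{<\alpha},\\
M_{<\alpha}[G_\alpha]\cap\widehat M & \text{if }\alpha\in M_{<\alpha}.
\end{cases}
\end{equation}
Indeed, in each case the right side is included in $M_\alpha$ and is $G_\alpha$-closed; in the second case, this is because $G_\alpha\in M_{<\alpha}[G_\alpha]$.
So $M_\alpha$ is the set called $M^{G_\alpha}$ in \cite{KV}.
If $\alpha\in M_\alpha$, we write $M[G_\alpha]$ for $M_\alpha[G_\alpha]$, and we have $M[G_\alpha]\cap\widehat M=M_\alpha$.

\item\hd{Definition} For a model $N$, we write $N\lhd_\eta M_\alpha$ if some model $N^*\in M_\alpha$ satisfies $N^*\dn\eta=N\dn\eta$.
A finite set $\Nc\subseteq\Cc_\eta$ is an \textit{$\eta$-chain over $G_\alpha$} if $N\mapsto\delta_N$ is injective on $\Nc$ and $K\lhd_\eta N_\alpha$ holds for all $K,N\in\Nc$ with $\delta_K<\delta_N$.
These are the weak $\lhd_\eta$-chains of \cite{KV}.

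\item\label{calculus}\hd{Lemma}
\begin{parts}
\item (Invariance.) The set $M_\alpha\cap V_\eta$ and the truth of $N\lhd_\eta M_\alpha$ do not change if $M$ and $N$ are replaced by $M\dn\eta$ and $N\dn\eta$.
\item (Monotonicity.) The relation $N\lhd_\eta M_\alpha$ persists if $\alpha$ is increased or $\eta$ is decreased, as long as $\alpha<\eta$.
\item If $N\in M_\alpha$ is a $\xi$-correct model for some $\xi>\alpha$, then $N_\alpha\subseteq M_\alpha$.
If also $\alpha\in M_\alpha$, then $N_\alpha\in M[G_\alpha]$.
\item (Transitivity.) If $N$ is $\eta$-correct and $N\lhd_\eta M_\alpha$, then $N_\alpha\cap V_\eta\subseteq M_\alpha$, and $K\lhd_\eta N_\alpha$ implies $K\lhd_\eta M_\alpha$.
\end{parts}
\begin{pf}
\item The map $j$ of Lemma \ref{reductions} fixes all the ordinals, antichains, and conditions mentioned in the definition of closedness.
So it maps $(M\dn\eta)_\alpha$ onto $M_\alpha$.
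Together with \ref{reductions}(c,d), this gives (a).
\item Part (b) follows from \ref{reductions}(b), since $M_\alpha$ increases with $\alpha$.
\item In (c), we have $\widehat N\in M_\alpha$, so $M_\alpha\cap\widehat N\prec\widehat N$.
This submodel is $G_\alpha$-closed, and it includes $N$ by \ref{reductions}(c).
Hence it includes $N_\alpha$.
The second assertion holds because $N_\alpha$ is computed absolutely from $N$, $G_\alpha$, and the posets up to $\P_\alpha$.
\item In (d), invariance and \ref{reductions}(a) allow us to assume $N\in M_\alpha$.
Now apply (c).
\end{pf}
\end{items}

\subsection{Semi-generic Conditions}
\begin{items}
\item\hd{Definition} Let $\Q$ be a poset and let $\theta>2^{2^{|\trcl(\Q)|}}$ be regular.
A condition is \textit{semi-generic for $X$} if it forces $X[\dot g]\cap\omega_1^V=X\cap\omega_1^V$, where $\dot g$ names the generic filter.
The poset is \textit{semi-proper} if, whenever $\Q\in X\prec H_\theta$ and $X$ is countable, each $u\in\Q\cap X$ has an extension semi-generic for $X$.

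\item\hd{Remark} We use the following standard facts (see \cite{Jech,She}).
It is enough to verify semi-properness for a club of $X$ in one large $H_\theta$.
Semi-proper posets preserve $\omega_1$ and are closed under two-step iteration.
All our posets have a largest element.

\item\label{several}\hd{Lemma} Let $\Q$ be semi-proper and let $\theta$ be as above.
For $i<n$, let $X_i$ be a countable elementary submodel of a transitive model of $\mathsf{ZFC}$, with $\Q,H_\theta\in X_i$.
Suppose that
$$\Vdash_\Q X_i\cap H_\theta^V\in X_k[\dot g]\qquad(i<k<n).$$
Then each $u\in\Q\cap X_0$ has an extension which is semi-generic for all the $X_i$.
\begin{pf}
\item Nice names for countable ordinals lie in $H_\theta$, so semi-genericity for $X_i$ is the same as semi-genericity for $X_i\cap H_\theta\prec H_\theta$.
\item Fix a well-ordering of $\Q$ in $X_0$.
Let $u_0:=u$ and let $u_{k+1}$ be the least extension of $u_k$ which is semi-generic for $X_k$.
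We need only show that such an extension exists.
\item Let $g$ be a generic containing some condition semi-generic for $X_k$.
The condition $u_k$ is definable over $H_\theta^V$ from $\Q$, $u$, the well-ordering, and the sets $X_i\cap H_\theta^V$ for $i<k$.
All of these belong to $X_k[g]$, since the countable set $X_0\cap H_\theta^V$ is included in $X_k[g]$.
Hence $u_k\in X_k[g]$.
\item Thus $Y:=\hull(X_k,\{u_k\})\in V$ is included in $X_k[g]$, and $Y\cap\omega_1=X_k\cap\omega_1$.
Extend $u_k$ to a condition semi-generic for $Y$.
That condition is semi-generic for $X_k$.
\end{pf}
\end{items}

\section{Semi-proper Iteration}

\subsection{Definition of the Iteration}
\begin{items}
\item\hd{Summary} We recall the posets of \cite[\S\S2.1--2.3]{KV}, stating the successor and limit clauses together.

\item\hd{Declaration} Let $\mathbf Q:\kappa\times V_\kappa\to V_\kappa$ be definable over $\V$ without parameters.
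Assume that $\mathbf Q(\alpha,\P)$ is a $\P$-name for a semi-proper poset whenever $\P$ is a poset.
In the terminology of \cite{KV}, the pair $(\V,\mathbf Q)$ is an arbitrary blueprint.

\item\hd{Notation} A set $X$ is \textit{active at $\gamma\in\E$} if $X\cap\E\cap\gamma$ is cofinal in $\E\cap\gamma$.
When $\gamma=\alpha'$ with $\alpha\in\E$, this just says that $\alpha\in X$.
For a pair $p=(w_p,\M_p)$ and $\alpha\in\E$, put $\M_p\dn\alpha:=\{M\dn\alpha : M\in\M_p\}$ and
$$p\rest\alpha:=(w_p\rest\alpha,\M_p\dn\alpha),\qquad p\rest(\alpha+1):=(w_p\rest(\alpha+1),\M_p\dn\alpha).$$
``For all large $\alpha\in S$'' means for all $\alpha$ in a nonempty final segment of $S$, which may be a single point.

\item\hd{Definition} The posets $\P_\gamma$, for $\gamma\in\E^*$, are defined recursively, with $\dot\Q_\alpha:=\mathbf Q(\alpha,\P_\alpha)$ for $\alpha\in\E$.
A pair $p=(w_p,\M_p)$ is in $\P_\gamma$ when the following hold.
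\begin{parts}[label=(P\arabic*)]
\item $\M_p\subseteq\Cc_{\leq\gamma}$ is finite; $w_p$ is a function on a finite subset of $\E\cap\gamma$; each $w_p(\alpha)$ is a canonical $\P_\alpha$-name for an element of $\dot\Q_\alpha$; and $p\rest\beta\in\P_\beta$ for all $\beta\in\E^*\cap\gamma$.
\item If $\gamma\in\E$ and $\gamma>\min\E$, then for all large $\alpha\in\E\cap\gamma$, the condition $p\rest(\alpha+1)$ forces that
$$\{M\in\M_p\cap\Cc_\gamma : M_\alpha\text{ is active at }\gamma\}$$
is a $\gamma$-chain over $\dot G_{\alpha+1}$.
\item If $\gamma=\alpha'$ with $\alpha\in\dom(w_p)$, then $p\rest\alpha$ forces that $w_p(\alpha)$ is semi-generic for $M[\dot G_\alpha]$ whenever $M\in\M_p\cap\Cc_\gamma$ and $\alpha\in M_\alpha$.
\end{parts}
We put $q\leq p$ when
\begin{parts}
\item each $N\in\M_p$ equals $M\dn\ell(N)$ for some $M\in\M_q$,
\item $\dom(w_p)\subseteq\dom(w_q)$, and $q\rest\alpha\Vdash w_q(\alpha)\leq w_p(\alpha)$ for all $\alpha\in\dom(w_p)$.
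\end{parts}
Finally, $\P_{<\gamma}:=\bigcup_{\beta\in\E^*\cap\gamma}\P_\beta$ and $\P_\kappa:=\P_{<\kappa}$.
\end{items}

\subsection{First Properties}
\begin{items}
\item\hd{Summary} The facts below are verified along with the recursion.
They show that Subsection \ref{closures} applies at each stage.

\item\label{trivia}\hd{Remark} The following are immediate from the definition.
\begin{parts}
\item The recursion up to $\gamma$ refers only to $\E\cap(\gamma+1)$, which is definable from $\gamma$.
Also $\Cc_{\leq\gamma}\subseteq H_{|\gamma|^+}$.
So the sequence up to $\P_\gamma$ is an element of $V_\kappa$, definable over $\V$ from $\gamma$.
\item Restriction preserves the order and fixes $\P_\beta$ pointwise, and $p\leq p\rest\beta$.
\item Any two conditions of $\P_{\min\E}$ are compatible, and $\P_{\alpha+1}$ is canonically equivalent to $\P_\alpha*\dot\Q_\alpha$.
\item Adding to $\M_p$ finitely many reductions of its members produces a condition equivalent to $p$, since no set $(\M_p\dn\eta)\cap\Cc_\eta$ changes.
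\end{parts}

\item\label{coordinate}\hd{Lemma} Let $\alpha\in\E$ and work in $V[G_\alpha]$.
Suppose that $\Q_\alpha$ forces $\Nc$ to be an $\alpha'$-chain over $\dot G_{\alpha+1}$, and that $\alpha\in N_\alpha$ for all $N\in\Nc$.
If $u\in\Q_\alpha$ belongs to $N[G_\alpha]$ for all $N\in\Nc$, then some extension of $u$ is semi-generic for all these $N[G_\alpha]$.
\begin{pf}
\item Choose a regular $\theta$ which is large enough for $\Q_\alpha$ and definable over $\V$ from $\alpha$.
Then $\theta<\alpha'$.
Put $H:=H_\theta^{V[G_\alpha]}$.
For $N\in\Nc$, we have $\Q_\alpha,H\in N[G_\alpha]$, and $N[G_\alpha]\cap H$ is determined by $N_\alpha\cap V_{\alpha'}$.
\item Let $K,N\in\Nc$ with $\delta_K<\delta_N$, and let $g\subseteq\Q_\alpha$ be generic.
There is $K^*\in N_{\alpha+1}\subseteq N[G_\alpha][g]$ with $K^*\dn\alpha'=K$.
By invariance,
$$K[G_\alpha]\cap H=K^*[G_\alpha]\cap H\in N[G_\alpha][g].$$
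So Lemma \ref{several} applies in $V[G_\alpha]$.
\end{pf}

\item\hd{Definition} An ordinal $\beta$ is a \textit{cut} of a condition $p$ if $\beta\in\E$, or if $\beta=\alpha+1$ for some $\alpha\in\dom(w_p)$.

\item\label{basic}\hd{Proposition} Let $\beta\leq\gamma$ be in $\E^*$ and let $p\in\P_\gamma$.
\begin{parts}
\item If $\beta$ is a cut of $p$, then every $t\leq p\rest\beta$ in $\P_\beta$ is compatible with $p$.
\item For each $\alpha\in\E\cap\gamma$, there is $q\leq p$ in $\P_\gamma$ with $\alpha\in\dom(w_q)$.
\item $\P_\beta$ is a complete suborder of $\P_\gamma$, and hence of $\P_\kappa$.
\end{parts}
\begin{pf}
\item For (a), take $(w_t\cup w_p\rest[\beta,\gamma),\M_t\cup\M_p)$.
Its restriction to $\beta$ is equivalent to $t$ by \ref{trivia}(d).
Above $\beta$, the requirements are those already met by $p$, now to be forced by stronger conditions.
If $\beta=\alpha+1$, then (P3) at $\alpha'$ holds because $w_t(\alpha)$ is forced to extend $w_p(\alpha)$.
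\item For (b), we may assume that $\alpha'\leq\gamma$ and $\alpha\notin\dom(w_p)$.
Then $p\rest(\alpha+1)=p\rest\alpha$.
By (P2) at $\alpha'$, this condition forces the hypothesis of Lemma \ref{coordinate} for $u=1$ and the models mentioned in (P3).
Let $w_q(\alpha)$ name the resulting extension, and keep the rest of $p$.
\item Part (c) follows from (a), (b), and \ref{trivia}(b).
\end{pf}
\end{items}

\subsection{Statement of the Theorems}
\begin{items}
\item\label{transfer}\hd{Transfer Theorem} Let $\gamma\in\E$, $M\in\Cc_{>\gamma}$, and $p\in\P_\gamma$.
If $M\dn\gamma\in\M_p$, then $p$ forces that
$$M_\gamma=M_{<\gamma}\qquad\text{and}\qquad M_\gamma\cap\omega_1^V=\delta_M.$$

\item\label{main}\hd{Iteration Theorem} For every $\gamma\in\E^*\cup\{\kappa\}$, the poset $\P_\gamma$ is semi-proper.
Moreover, $\P_\kappa$ is $\kappa$-c.c.\ and forces $\kappa=\omega_2$.

\item\hd{Remark} These are the results of \cite[\S\S2.4--2.7]{KV}.
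The first equality in \ref{transfer} is called local genericity there, and it is stated with the second equality at earlier stages as a hypothesis.
We do not revisit the application to the nonstationary ideal in \cite[\S3]{KV}.
The theorems on revised countable support \cite{She,Fuchs} concern different posets and are not used.

\item\hd{Remark} We keep the plan of \cite{KV}, which is to reflect a condition into some $M_\beta$ and amalgamate it with its reflection.
The arguments for \ref{collapse} and \ref{stable} are also adapted from there.
The chain condition comes from the stages of cofinality $\omega_1$, as in \cite{Vel,KV}; see \cite[\S3]{Moh} for the case of pure side conditions.
The simplification over \cite{KV} has three sources.
\begin{parts}
\item When $\sigma:=\sup(M_{<\gamma}\cap\gamma)<\gamma$, the limit argument of \cite{KV} lifts the active models below $M$ from level $\sigma$ to level $\gamma$, shows that the lifts are unique, and builds a condition from them.
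We show that there are no such models (step \ref{low} of Subsection \ref{proof}).
The given condition can then be reflected directly, just as at a successor stage.
\item In \cite{KV}, a condition is strengthened once for each of its models, in order to control their growth in all generic extensions.
We look at one extension only.
This suffices because a model which contains no further stage cannot grow in any extension (see \ref{idle}).
\item The separate constructions of common extensions, for adding a model, for successor stages, for limit stages, and for the chain condition, all become applications of Lemma \ref{amalgamation}.
\end{parts}
\end{items}

\subsection{Amalgamation}
\begin{items}
\item\hd{Definition} Let $\beta\in\E^*$ and let $G_\beta$ be generic.
A model $N$ of level $\ell(N)$ is \textit{idle from $\beta$} if either $\ell(N)\leq\beta$ or $N_\beta\cap\E^*\cap[\beta,\ell(N))=\emptyset$.

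\item\label{idle}\hd{Remark} Let $N$ be idle from $\beta$ and let $\beta<\ell(N)$.
By (\ref{rec}), we have $N_\alpha\subseteq N_\beta$ for all $\alpha<\ell(N)$, however $G_\beta$ is extended.
Hence no $N_\alpha$ is active at any $\eta\in\E\cap(\beta,\ell(N)]$: activity would give $\xi\in N_\alpha\cap\E$ with $\beta\leq\xi+1<\eta$.

\item\label{amalgamation}\hd{Lemma} Let
\begin{itemize}
\item $\gamma\in\E$ and $q,r\in\P_\gamma$,
\item $\beta<\gamma$ be a cut of both $q$ and $r$, with $\dom(w_q)\subseteq\beta$,
\item $t\in\P_\beta$ extend $q\rest\beta$ and $r\rest\beta$,
\item $\Hc\subseteq\M_q\cap\Cc_\gamma$.
\end{itemize}
Suppose that $t$ forces the following.
\begin{parts}[label=(A\arabic*)]
\item Every model in $\M_q\setminus(\M_r\cup\Hc)$ is idle from $\beta$.
\item $\Hc$ is a $\gamma$-chain over $\dot G_\beta$.
\item For every $H\in\Hc$, we have $w_r\in H_\beta$, and every $N\in\M_r$ satisfies $\delta_N<\delta_H$ and $N\lhd_\gamma H_\beta$.
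\end{parts}
Then $t$, $q$, and $r$ have a common extension in $\P_\gamma$.
\begin{pf}
\item Put $\M_s:=\M_t\cup\M_q\cup\M_r$, $w_s\rest\beta:=w_t$, and $\dom(w_s)\setminus\beta:=\dom(w_r)\setminus\beta$.
Then $s\rest\beta$ is a condition equivalent to $t$.
We choose the remaining values of $w_s$ while showing, by induction on $\eta\in\E^*\cap(\beta,\gamma]$, that $s\rest\eta$ is a condition extending $t$ and $r\rest\eta$.
This suffices, since $s\leq q$ then follows from $\dom(w_q)\subseteq\beta$.
\item\label{choose} Let $\eta=\alpha+1$.
There is something to do only if $\alpha\in\dom(w_r)$.
By (A3), it is then forced that $\alpha,w_r(\alpha)\in H_\alpha$ for all $H\in\Hc$.
By (A2), monotonicity, and invariance, Lemma \ref{coordinate} applies to $\Hc\dn\alpha'$.
Choose $w_s(\alpha)$ so that $s\rest\alpha$ forces it to extend $w_r(\alpha)$ and to be semi-generic for $(H\dn\alpha')[\dot G_\alpha]$ for all $H\in\Hc$.
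\item Let $\eta\in\E$.
The models of $t$ have level less than $\eta$.
By (A1) and Remark \ref{idle}, the only models of level $\eta$ in $s\rest\eta$ which can be active at $\eta$ are therefore reductions of members of $\M_r\cup\Hc$.
\item Requirement (P2) concerns pairs of such models, and we may restrict it to $\alpha$ with $\alpha+1\geq\beta$.
Two models from $\M_r$ satisfy it because $s\rest(\alpha+1)\leq r\rest(\alpha+1)$.
By monotonicity and invariance, two models from $\Hc$ satisfy it by (A2), and a mixed pair satisfies it by (A3).
\item For (P3), let $\eta=\alpha'$ with $\alpha\in\dom(w_s)$.
If $\alpha\geq\beta$, use \ref{choose} and (P3) for $r$.
Otherwise $\beta=\alpha+1$.
As $\beta$ is a cut of $q$ and $r$, the value $w_s(\alpha)=w_t(\alpha)$ is forced to extend both $w_q(\alpha)$ and $w_r(\alpha)$, so (P3) is inherited from $q$ and $r$.
\end{pf}

\item\label{adding}\hd{Corollary} If $\gamma\in\E$, $M$ is $\gamma$-correct, and $p\in M\cap\P_\gamma$, then some $s\leq p$ in $\P_\gamma$ has $M\dn\gamma\in\M_s$.
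\begin{proof}
This is trivial for $\gamma=\min\E$.
Otherwise, apply the lemma with $\Hc:=\{M\dn\gamma\}$, $q:=(\emptyset,\Hc)$, $r:=p$, and $\beta:=\min\E$.
A suitable $t$ exists by \ref{trivia}(c), and (A3) follows from $p\in M$ by invariance.
\end{proof}

\item\label{collapse}\hd{Corollary} For $\alpha\in\E$, the poset $\P_{\alpha'}$ adds a surjection from $\omega_1^V$ onto $\alpha'$.
\begin{proof}
Given $p\in\P_{\alpha'}$ and $\zeta<\alpha'$, apply \ref{adding} to a countable $M\prec\V$ containing $p,\zeta,\alpha,\alpha'$.
By density, $\alpha'$ is covered by the models $N\in\Cc_{\alpha'}$ which contain $\alpha$ and occur in the generic filter.
Any two of them occur in a single condition, so $N\mapsto\delta_N$ is injective on them by (P2).
\end{proof}
\end{items}

\subsection{A Condition inside a Generic Extension}
\begin{items}
\item\hd{Summary} We fix a generic filter and show that, from some stage on, a condition in it consists of a single chain and some idle models.

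\item\label{stable}\hd{Lemma} Let $\gamma$ be a limit point of $\E$, let $G_\gamma$ be generic, and let $N\in\Cc_\gamma$ satisfy $N_{<\gamma}\cap\omega_1^V=\delta_N$.
If $N_{<\gamma}$ is active at $\gamma$, then so is $N_\beta$ for some $\beta<\gamma$.
\begin{pf}
\item Put $X:=N_{<\gamma}$.
By Lemma \ref{next}, it suffices to find $\beta$ with $\sup(N_\beta\cap\gamma)=\gamma$.
If $X$ has no ordinal $\geq\gamma$, then $N$ itself is cofinal in $\gamma$, because $\gamma\subseteq\widehat N$.
\item Otherwise, let $\eta$ be the least ordinal $\geq\gamma$ in $X$, and choose $\beta$ with $\eta\in N_\beta$.
Then $\eta$ is a limit ordinal.
Its cofinality $\lambda$ in $\widehat N$ belongs to $N_\beta$, so either $\lambda=\eta$ or $\lambda<\gamma$.
\item \textbf{Case} $\lambda=\eta$.
Put $\sigma:=\sup(N_\beta\cap\gamma)$, a limit point of $\E$, and put $Y:=\hull(N_\beta,V_\sigma)$.
For $f\in N_\beta$ and $\xi\in N_\beta\cap\gamma$, the regularity of $\eta$ in $\widehat N$ gives
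$$\sup(f[V_\xi]\cap\eta)\in N_\beta\cap\eta\subseteq\sigma.$$
Hence $Y\cap\eta=\sigma$.
So $\P_\xi\subseteq V_\sigma\subseteq Y$ for all $\xi\in Y\cap\E^*\cap\gamma$, and $Y$ is $G_\alpha$-closed for every $\alpha<\gamma$.
It follows that $X\subseteq Y$, whence $\sigma=\gamma$.
\item \textbf{Case} $\lambda<\gamma$.
By Lemma \ref{next}, we have $\xi:=\lambda''\in N_\beta$, and we may assume $\beta\geq\xi$.
By Corollary \ref{collapse} and elementarity, $N_\beta[G_\xi]$ contains a cofinal map $f:\omega_1^V\to\eta$.
Both $N_\beta$ and $X$ are $G_\xi$-closed, so adjoining $G_\xi$ adds no ordinals to either.
Therefore $f[\delta_N]\subseteq N_\beta$, while $f[\delta_N]=f[X\cap\omega_1^V]$ is cofinal in $X\cap\eta$, and so in $\gamma$.
\end{pf}

\item\label{normal}\hd{Lemma} Let $\gamma\in\E$, $\gamma>\min\E$, and $q\in G_\gamma$.
Suppose that $N_{<\gamma}\cap\omega_1^V=\delta_N$ for all $N\in\M_q\cap\Cc_\gamma$, and put
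$$\Ac:=\{N\in\M_q\cap\Cc_\gamma : N_{<\gamma}\text{ is active at }\gamma\}.$$
Then for all large $\beta\in\E^*\cap\gamma$:
\begin{parts}
\item $\dom(w_q)\subseteq\beta$, and every model in $\M_q\setminus\Ac$ is idle from $\beta$;
\item $N_\beta$ is active at $\gamma$ for every $N\in\Ac$;
\item $\Ac$ is a $\gamma$-chain over $G_\beta$.
\end{parts}
\begin{pf}
\item If $N\in\M_q\setminus\Ac$, then either $\ell(N)<\gamma$ or $N_{<\gamma}$ misses a nonempty final segment of $\E^*\cap\gamma$.
Since $w_q$ and $\M_q$ are finite, (a) follows.
\item For all large $\alpha\in\E\cap\gamma$, the set displayed in (P2) is $\Ac$.
For limit points $\gamma$, this is Lemma \ref{stable}.
For $\gamma=\alpha'$, it holds because $\alpha\notin N_\alpha$ implies $N_{\alpha+1}=N_\alpha$.
Fix such an $\alpha$ at which (P2) holds.
Then (b) and (c) hold for all $\beta\geq\alpha+1$.
\end{pf}
\end{items}

\subsection{Proof of the Transfer Theorem}
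\label{proof}
\begin{steps}
\item We use induction on $\gamma$.
Maximal antichains of $\P_{\min\E}$ are singletons, so $M_{\min\E}=M$.
Assume that $\gamma>\min\E$ and that the theorem holds below $\gamma$.

\item\label{below}\hd{Claim} If $\eta\leq\gamma$ is in $\E$ and $N\in\Cc_\eta$ occurs in a condition of a generic $G_\eta$, then $N_{<\eta}\cap\omega_1^V=\delta_N$.
\begin{proof}
Let $\alpha\in\E\cap\eta$.
By induction, $N_\alpha\cap\omega_1^V=\delta_N$.
If $\alpha\notin N_\alpha$, then $N_{\alpha+1}=N_\alpha$.
If $\alpha\in N_\alpha$, then by \ref{basic}(b), (P3), and invariance, the generic for $\Q_\alpha$ contains a condition semi-generic for $N[G_\alpha]$.
In both cases $N_{\alpha+1}\cap\omega_1^V=\delta_N$.
\end{proof}

\item Let $M$ and $p$ be as in the theorem, let $G_\gamma\ni p$ be generic, and put $X:=M_{<\gamma}$.
By the claim and invariance, $X\cap\omega_1^V=\delta_M$.
So it is enough to show that $X$ is $G_\gamma$-closed.
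Suppose that $\gamma\in X$, let $A\in X$ be a maximal antichain of $\P_\gamma$, and let $a\in A\cap G_\gamma$.
We must show that $a\in X$.

\item If $\gamma=\alpha'$ with $\alpha\in\E$, put $\sigma:=\gamma$; here $\alpha\in X$, since $\alpha$ is definable from $\gamma$.
If $\gamma$ is a limit point of $\E$, put $\sigma:=\sup(X\cap\gamma)$.
By Lemma \ref{next} and (\ref{rec}), in either case
$$\sigma\in\E,\qquad X\cap\gamma\subseteq\sigma,\qquad X=M_{<\sigma},\qquad X\text{ is active at }\sigma.$$

\item\label{chooseq} Choose $q\in G_\gamma$ which extends $p$ and $a$ and forces $M_{<\gamma}\cap\gamma\subseteq\sigma$.
If $\gamma=\alpha'$ with $\alpha\in\E$, arrange also that $\alpha\in\dom(w_q)$.

\item\label{choosebeta} By Claim \ref{below}, Lemma \ref{normal} applies to $q\rest\sigma$.
It yields a set $\Ac\subseteq\Cc_\sigma$ with $M\dn\sigma\in\Ac$.
Choose a cut $\beta<\sigma$ of $q$ for which its conclusions hold and
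$$\beta,\gamma,A\in M_\beta.$$
In the successor case, $\beta:=\alpha+1$ works.
In the limit case, first take a large $\beta_0<\sigma$ with $\gamma,A\in M_{\beta_0}$, and then use \ref{normal}(b) to find $\beta\in M_{\beta_0}\cap\E\cap[\beta_0,\sigma)$.
Split the chain $\Ac$ into
$$\Lc:=\{N\in\Ac : \delta_N<\delta_M\},\qquad\Hc:=\Ac\setminus\Lc.$$

\item\label{low}\hd{Claim} If $\sigma<\gamma$, then $\Lc=\emptyset$.
In any case, $\Lc\subseteq\M_q\cap M_\beta$.
\begin{proof}
Let $N\in\Lc$.
By \ref{normal}(c) and invariance, there is a model $N^*\in M_\beta$ with $N^*\dn\sigma=N$.
By \ref{calculus}(c), we have $N^*_\beta\subseteq M_\beta$ and $N^*_\beta\in M[G_\beta]$.

Suppose that $\sigma<\gamma$.
Then $\sigma$ is a limit point of $\E$, so $N^*_\beta\cap\sigma=N_\beta\cap\sigma$ is cofinal in $\sigma$ by \ref{normal}(b).
Also $N^*_\beta\cap\gamma\subseteq X\cap\gamma\subseteq\sigma$.
Therefore
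$$\sigma=\sup(N^*_\beta\cap\gamma)\in M[G_\beta]\cap\widehat M=M_\beta,$$
which contradicts $X\cap\gamma\subseteq\sigma$.
So $\sigma=\gamma$.
It follows that $N\in\M_q$ and $N=N^*\dn\gamma\in M_\beta$.
\end{proof}

\item Consider the set of all $r\in\P_\gamma$ such that
$$r\text{ extends a member of }A,\qquad\beta\text{ is a cut of }r,\qquad r\rest\beta\in G_\beta,\qquad\Lc\subseteq\M_r.$$
By Claim \ref{low}, this set belongs to $M[G_\beta]$ and contains $q$.
By elementarity, it has an element $r\in M[G_\beta]\cap\widehat M=M_\beta$.
The rank of $w_r$ lies in $M_\beta\cap\gamma$, so $w_r\in V_\sigma$.

\item We check that (A1)--(A3) are true in $V[G_\beta]$ for $q\rest\sigma$, $r\rest\sigma$, and $\Hc$, with $\sigma$ in place of $\gamma$.
The first two follow from \ref{choosebeta} and $\Lc\subseteq\M_r$.
For (A3), note that $w_r\in M_\beta\cap V_\sigma$.
Also, each $N\in\M_r$ is in $M_\beta$, so that $\delta_N\in M_\beta\cap\omega_1^V=\delta_M$.
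By invariance, (A3) holds for $H=M\dn\sigma$.
This is the least member of the chain $\Hc$, so (A3) holds for the other members by transitivity.

\item Choose $t\in G_\beta$ below $q\rest\beta$ and $r\rest\beta$ which forces (A1)--(A3) and $r\in M_\beta$.
Lemma \ref{amalgamation} gives $s\in\P_\sigma$ below $t$, $q\rest\sigma$, and $r\rest\sigma$.

\item\hd{Claim} The conditions $q$ and $r$ are compatible.
\begin{proof}
If $\sigma=\gamma$, then $s$ extends both.
Let $\sigma<\gamma$.
By \ref{chooseq} and \ref{basic}(a), the condition $q\rest\sigma$ forces $M_\sigma\cap\gamma\subseteq\sigma$.
So $s$ forces this, as well as $\M_r\subseteq M_\sigma$.
By \ref{calculus}(c), it forces every model of $r$ to be idle from $\sigma$.
Since $\dom(w_r)\subseteq\sigma$, Lemma \ref{amalgamation} applies with $(r,q,\sigma,s,\emptyset)$ in place of $(q,r,\beta,t,\Hc)$.
\end{proof}

\item Since $q\leq a$, the unique member of $A$ which $r$ extends is $a$.
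As $r,A,\P_\gamma\in M_\beta$, we conclude that $a\in M_\beta\subseteq X$.\qed
\end{steps}

\subsection{Proof of the Iteration Theorem}
\begin{items}
\item\label{semiproper}\hd{Proposition} The poset $\P_\gamma$ is semi-proper for all $\gamma\in\E^*$.
So is $\P_\kappa$, provided that it is $\kappa$-c.c.
\begin{pf}
\item Since $\P_{\alpha+1}$ is equivalent to $\P_\alpha*\dot\Q_\alpha$, we may assume that $\gamma\in\E\cup\{\kappa\}$.
Let $\theta$ be large, let $X\prec H_\theta$ be countable with $\V,\gamma\in X$, and let $p\in X\cap\P_\gamma$.
\item By \ref{standard}, we have $M:=X\cap V_\kappa\in\Cc_\sigma$, where $\sigma:=\sup(X\cap\kappa)$.
Corollary \ref{adding} gives $s\leq p$ in $\P_\sigma$ with $M\in\M_s$.
Put $q:=s\rest\gamma$ if $\gamma<\kappa$, and $q:=s$ otherwise.
Then $q\leq p$.
\item Let $\tau\in X$ be a $\P_\gamma$-name for an ordinal below $\omega_1^V$, and let $A\in X$ be a maximal antichain deciding $\tau$.
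Then $A\subseteq\P_\alpha$ for some $\alpha\leq\gamma$ in $X\cap\E$; for $\gamma=\kappa$, this uses the chain condition.
Both $A$ and the function giving the decided values belong to $M$.
\item So $q$ forces $\tau\in M_\alpha$.
By the Transfer Theorem for $q\rest\alpha$, it forces $\tau<\delta_M$.
Hence $q$ is semi-generic for $X$.
\end{pf}

\item\label{cc}\hd{Proposition} The poset $\P_\kappa$ is $\kappa$-c.c.
\begin{pf}
\item Let $A$ be a maximal antichain.
Each $\P_\beta$ with $\beta<\kappa$ has size less than $\kappa$.
So there is a limit point $\gamma$ of $\E$, of cofinality $\omega_1$, such that $A\cap\P_{<\gamma}$ is predense in $\P_{<\gamma}$.
We show that $A\subseteq\P_{<\gamma}$.
\item Let $p\in A$, let $q:=p\rest\gamma$, and let $G_\gamma\ni q$ be generic.
By the Transfer Theorem, Lemma \ref{normal} applies to $q$.
Take $\beta\in\E\cap\gamma$ for which its conclusions hold.
\item In $V[G_\beta]$, the sets $N_\beta$ are countable, while $\gamma$ has uncountable cofinality by Proposition \ref{semiproper}.
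So $\Ac=\emptyset$ by \ref{normal}(b).
Hence some $t\leq q\rest\beta$ in $\P_\beta$ forces all models of $q$ to be idle from $\beta$.
\item Choose $r\in\P_{<\gamma}$ below $t$ and below some $a\in A\cap\P_{<\gamma}$.
Lemma \ref{amalgamation}, with $r\rest\beta$ in place of $t$ and $\Hc=\emptyset$, gives a common extension of $q$ and $r$ in $\P_\gamma$.
By \ref{basic}(a), it is compatible with $p$.
Thus $p=a\in\P_{<\gamma}$.
\end{pf}

\item\hd{Conclusion} By Propositions \ref{semiproper} and \ref{cc}, all the posets $\P_\gamma$ are semi-proper and $\P_\kappa$ is $\kappa$-c.c.
In particular, $\P_\kappa$ preserves $\omega_1$ and $\kappa$.
By Corollary \ref{collapse}, it collapses every cardinal between them, so it forces $\kappa=\omega_2$.
This proves Theorem \ref{main}.\qed
\end{items}

\end{document}
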